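\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fn}{{\mathfrak n}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\begin{document}

\begin{center}
\Large\bf Stable equilibria in generic families\\
of vector fields and potentials
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.7cm}

\begin{quote}\small
We prove that the largest number of stable equilibria born from one
equilibrium in a generic $l$-parameter family of vector fields is
asymptotic to $2^{[\sqrt l]-1}$, and that the largest number of local
minima born from one critical point in a generic $l$-parameter family
of functions is $2^{\Theta(\sqrt l)}$. For both kinds of families we
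find the asymptotics of the largest index of an equilibrium.

Bibliography: 18 titles.
\end{quote}
\vspace{0.7cm}

{\large\bf Introduction}\vspace{0.5cm}

{\bf 0.1. Statement of the main results.} We consider
$C^\infty$-families of systems
$$
\dot x=F(x,\lambda),\qquad x\in\R^n,\quad \lambda\in\R^l,
$$
of two kinds. In a {\it family of fields} the map $F$ is arbitrary. In
a {\it family of potentials} $F=-\nabla_xf$ for a function
$f(x,\lambda)$. The spaces of maps $F$ and of functions $f$ carry the
Whitney $C^\infty$-topology. An equilibrium is called {\it stable} if
it is asymptotically stable. For an isolated critical point of a
potential this means that it is a local minimum.

Let $F(x_0,\lambda_0)=0$. We say that $s$ stable equilibria {\it are
born} at $(x_0,\lambda_0)$ if every neighbourhood of that point
contains $s$ distinct stable equilibria belonging to one and the same
value of $\lambda$. Let $S(l)$ be the least number with the following
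property: for every $n$ there is a residual set of families of fields
in which at most $S(l)$ stable equilibria are born at each point. Let
$D(l)$ be the least upper bound, in the same sense, for the absolute
value of the Poincar\'e--Hopf index of an equilibrium. The
corresponding numbers for families of potentials are denoted by
$S^\nabla(l)$ and $D^\nabla(l)$. Thus $S^\nabla(l)$ is the largest
number of stable states that can compete near an elementary
catastrophe with $l$ control parameters.

{\bf Theorem 1.} (i) {\it For $l\geq4$ we have
$$
2^{[\sqrt l]-1}\leq S(l)\leq 2^{[\sqrt l]-1}\bigl(1+O(l^{-1/4})\bigr).
$$}

(ii) {\it For all sufficiently large $l$ we have}
$$
2^{\frac12\sqrt l-1}\leq S^\nabla(l)\leq 2^{\sqrt{2l}}.
$$

Part (ii) determines the order of growth of $\log S^\nabla(l)$. We do
not determine the constant in front of $\sqrt l$.

Let $\rho(k)=k^2$ for fields and $\rho(k)=k(k+1)/2$ for potentials.
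This is the codimension of the set of square, respectively symmetric,
matrices of corank $k$. Let $\kappa$ be the largest integer with
$\rho(\kappa)\leq l$.

{\bf Theorem 2.} {\it As $l\to\infty$, each of the numbers $D(l)$ and
$D^\nabla(l)$ is asymptotic to
$$
\binom{2[\kappa/2]}{[\kappa/2]},
$$
where $\kappa$ is computed for the corresponding kind of families.}
\vspace{0.3cm}

{\bf 0.2. The condition of general position.} Only one such condition
is needed. At an equilibrium $(x_0,\lambda_0)$, expand
$F(\cdot,\lambda_0)$, respectively $f(\cdot,\lambda_0)$, in powers of
$x-x_0$. Let $a_1,\dots,a_{r(N)}$ be the list of its Taylor
coefficients of orders $1,\dots,N$, respectively $2,\dots,N$.

(R) For every $N$ the field $\Q(a_1,\dots,a_{r(N)})$ has transcendence
degree at least $r(N)-l$ over $\Q$.

By the transversality theorem, (R) holds at all equilibria of a generic
family (Sec.~1.1). The {\it corank} of an equilibrium is the corank of
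the matrix $d_xF$. Its {\it multiplicity} $\mu$ is the codimension, in
the ring of formal power series, of the ideal generated by the
components of $F(\cdot,\lambda_0)$. The upper bounds in Theorems 1 and
2 come from the following estimate.

{\bf Theorem 3.} {\it Let $l$ be sufficiently large. For any $n$, an
equilibrium satisfying {\rm (R)} has corank $k\leq\kappa$, and its
multiplicity satisfies}
$$
0\leq\mu-2^k\leq 2^{\kappa-\kappa^{3/4}}.
$$

The lower bounds in Theorem 1 come from two constructions.

{\bf Theorem 4.} (i) {\it For every $k\geq2$ there is a polynomial
vector field of degree two on $\R^k$ with $2^{k-1}$ hyperbolic sinks.}

(ii) {\it For every $m\geq0$ there are a constant $K>0$ and a real
polynomial $Q$ of degree at most three such that
$$
Ky^4+Q(y,x_1,\dots,x_{2m+1})
$$
has at least $3\cdot2^m$ non-degenerate local minima.}
\vspace{0.3cm}

{\bf 0.3. Plan of the paper and earlier work.} In \S1 we deduce the
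upper bounds from Theorem 3, which is proved in \S\S2--3. In \S4 we
prove Theorem 4 and the lower bounds. That section does not depend on
the preceding ones.

The description of the stable states near a degenerate equilibrium of
a generic family is a basic task of catastrophe theory and bifurcation
theory \cite{Thom,AAIS}. For small $l$ it is carried out by means of
lists of normal forms \cite{AGV}. For large $l$ there are no such
lists, and we know of no earlier determination of the growth of the
four quantities defined above. The evident example with many minima is
the sum of double wells $\sum_{i\leq k}(x_i^2-1)^2$. It requires the
whole cubic part of the germ to vanish, and so yields only
$\exp(c\,l^{1/3})$ minima. On the other hand, a cubic polynomial has at
most one strict local minimum, as one sees by restricting it to a line.
Theorem 4(ii) shows that a single quartic monomial already allows
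exponentially many minima. This is why the exponent in Theorem 1(ii) is
$1/2$ and not $1/3$.

The closest earlier results concern complex multiplicities. Pukhlikov
\cite[Theorem 4]{P1} proved that a generic member of a subvariety of
small codimension $a$, in a space of tuples of quadratic and cubic
polynomials, has a zero of multiplicity at most
$\frac{e^2}{2\pi[\sqrt a]}(2e^2)^{[\sqrt a]}$. He used this to show
that the base points of a typical system absorb only a small part of
its B\'ezout number. See also \cite{P2}, and \cite{GK} for a related
problem. The principle of \cite{P1}, that a small codimension forces a
small contribution of the base locus, is used in \S3. We need
Theorem 3 in place of the estimate just quoted because Theorems 1(i)
and 2 require the exact base of the exponential and a small error term.
Our way of counting conditions in \S2 is related to the tangent space
arguments of Mather \cite{Mather} and of Beheshti and Eisenbud
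\cite{BE}, and uses integral closure as in \cite{LT}.

For homogeneous fields of a given degree, the index was bounded by
Arnold \cite{Ar} by means of the signature formula \cite{EL}, and
Khovanskii \cite{Kh} showed that the bound is sharp. The cubic form in
Sec.~4.4 is familiar from bifurcations with permutation symmetry
\cite{GS}. Repeated folding of an interval, which we use in
Sec.~4.2--4.3, is a standard source of exponentially many oscillations,
see for example \cite{Tel}.
\vspace{0.5cm}

\begin{center}\bf \S1. Proof of the upper bounds\end{center}

Here we assume Theorem 3 and obtain the upper bounds in Theorems 1
and 2.\vspace{0.2cm}

{\bf 1.1. Generic families.}

{\bf Proposition 1.1.} {\it For any $n$ and $l$, the families of either
kind satisfying {\rm (R)} at every equilibrium form a residual set.}

{\bf Proof.} If (R) fails, then for some $N$ the point
$(a_1,\dots,a_{r(N)})$ lies on an algebraic set $W$ of codimension at
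least $l+1$, defined over $\Q$. The real points of $W$ form a finite
union of manifolds of codimension at least $l+1$. The equation $F=0$
adds $n$ independent conditions. Hence the corresponding jets of
families form a finite union of manifolds of codimension greater than
$n+l$. By Thom's transversality theorem \cite[Ch.~II, \S4]{GG}, the
families avoiding these jets form a residual set. There are countably
many pairs $(N,W)$. Q.E.D.\vspace{0.3cm}

{\bf 1.2. Elimination of the non-degenerate variables.} Fix an
equilibrium of corank $k$ satisfying (R), and put it at the origin.
Write $x=(x',x'')$, where $x'$ consists of $k$ coordinates.

For a field, reorder the variables and the components $F=(F',F'')$ so
that $\partial F''/\partial x''$ is invertible. Solve $F''=0$ in the
form $x''=h(x')$ and set $G(x')=F'(x',h(x'))$.

For a potential, assume $f(0)=0$ and choose $x''$ so that the
corresponding principal minor of the Hessian is non-zero. Solve
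$\partial f/\partial x''=0$ in the form $x''=h(x')$ and set
$g(x')=f(x',h(x'))$ and $G=\nabla g$.

In both cases $G\colon(\R^k,0)\to(\R^k,0)$ has no linear part. It has
the same multiplicity as $F$ and, when this is finite, the same index up
to sign.

{\bf Lemma 1.1.} {\it The number $j=l-\rho(k)$ is non-negative. For
every $N$, the transcendence degree of the Taylor coefficients of $G$
of orders $2,\dots,N$ (for potentials, of $g$ of orders $3,\dots,N$) is
at least their number minus $j$.}

{\bf Proof.} Split the list $a_1,\dots,a_{r(N)}$ into the list $A$ of
coefficients of $F'(x',0)$, respectively $f(x',0)$, and the remaining
list $B$. The series $h$ does not involve $A$. So each coefficient of
$G$, respectively $g$, of order at most $N$ is the sum of the
corresponding member of $A$ and an element of $\Q(B)$. Together with
$B$ these coefficients generate $\Q(A,B)$. By (R) their transcendence
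degree is at least $\sharp A-l$. It remains to note that the $\rho(k)$
coefficients of the lowest order are zero. Q.E.D.

In particular, $k\leq\kappa$.\vspace{0.3cm}

{\bf 1.3. The index and the number of stable equilibria.} Set
$\Pi_k=\binom{k}{k/2}$ for even $k$ and $\Pi_k=0$ for odd $k$.

{\bf Lemma 1.2.} {\it Suppose that $s$ stable equilibria are born at an
equilibrium of corank $k$, finite multiplicity $\mu$ and index $\ind$.
Then}
$$
|\ind|\leq\Pi_k+(\mu-2^k),\qquad s\leq\tfrac12(\mu+|\ind|).
$$

{\bf Proof.} Replacing $G$ by a Taylor polynomial of high order changes
neither its multiplicity nor its index. For small $\varepsilon\neq0$
the quadratic part $q_\varepsilon$ of
$G+\varepsilon(x_1^2,\dots,x_k^2)$ has no non-trivial complex zeros.
The origin is then a zero of multiplicity $2^k$, and its index is that
of $q_\varepsilon$. This index is at most $\Pi_k$ in absolute value
\cite{Ar}. Indeed, by \cite{EL} it is the signature of a form on a
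graded algebra with Hilbert series $(1+z)^k$, and this form pairs the
degrees $i$ and $k-i$. The other complex zeros near the origin have
total multiplicity $\mu-2^k$. This gives the first inequality.

The germ $(x,\lambda)\mapsto(F(x,\lambda),\lambda)$ has multiplicity
$\mu$, so near $(x_0,\lambda_0)$ its fibres have at most $\mu$ points
\cite[Ch.~VII, \S2]{GG}. Fix $\lambda$ close to $\lambda_0$ and let $p$
run over the equilibria close to $x_0$. Counting the preimages of a
small regular value of $F(\cdot,\lambda)$, we get
$\sum|\ind_p|\leq\mu$. Also $\sum\ind_p=\ind$. An asymptotically stable
equilibrium has index $(-1)^n$ \cite[\S52]{KZ}. Therefore
$$
2s\leq\sum_p\bigl(|\ind_p|+(-1)^n\ind_p\bigr)\leq\mu+|\ind|.
$$
Q.E.D.

Let $\Pi=\Pi_{2[\kappa/2]}$. This is the largest of the numbers $\Pi_k$
with $k\leq\kappa$, and it has the order $2^\kappa/\sqrt\kappa$. For
large $l$, Proposition 1.1, Theorem 3 and Lemma 1.2 give, at every
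equilibrium of a generic family,
$$
|\ind|\leq\Pi+2^{\kappa-\kappa^{3/4}}=(1+o(1))\Pi,\qquad
s\leq 2^{\kappa-1}+\tfrac12\Pi+2^{\kappa-\kappa^{3/4}}.
$$
We have $\kappa=[\sqrt l]$ for fields and $\kappa\leq\sqrt{2l}$ for
potentials. For every fixed $l$ the four quantities are finite by
Proposition 3.1 below. The upper bounds of Theorems 1 and 2 follow.
\vspace{0.5cm}

\begin{center}\bf \S2. Multiplicities. I. Counting conditions by
derivations\end{center}

In this section Lemma 1.1 is converted into information on the ideal
generated by the components of $G$.\vspace{0.2cm}

{\bf 2.1. Notation.} For $k=0$ we have $\mu=1$, so assume $k\geq1$.
Let $\cO=\C[[x_1,\dots,x_k]]$, with maximal ideal $\fm$. From now on
$G$ and $g$ denote the Taylor series, and $I\subset\fm^2$ is the ideal
generated by the components of $G$. Let $q=(q_1,\dots,q_k)$ be the
quadratic part of $G$. For potentials $q=\nabla\varphi$, where
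$\varphi$ is the cubic part of $g$.

A derivation $\delta$ of the field $\C$ over $\Q$ acts on power series
coefficientwise. For any complex numbers $c_1,\dots,c_r$ the vectors
$(\delta c_1,\dots,\delta c_r)$ form a subspace of $\C^r$, whose
dimension is the transcendence degree of $\Q(c_1,\dots,c_r)$. Hence
Lemma 1.1 gives:

$(*)$ {\it every $\fm$-adically closed subspace of $(\fm^2)^{\oplus k}$
that contains all the series $\delta G$ (for potentials, every closed
subspace of $\fm^3$ that contains all $\delta g$) has codimension at
most $j$.}

All $\cO$-submodules are closed, so $(*)$ applies to them.
\vspace{0.3cm}

{\bf 2.2. The integral closure.} Let $\fa\subset\fm^2$ be the integral
closure of $I$.

{\bf Proposition 2.1.} {\it The ideal $I$ is $\fm$-primary and
$\dim\fm^2/\fa\leq j$. In particular, $\fm^{j+2}\subset\fa$.}

{\bf Proof.} By an arc we mean a non-zero vector
$\gamma\in(\tau\C[[\tau]])^k$. Put $e_\gamma=\ord\gamma$ and
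$d_\gamma=\ord G(\gamma)\leq\infty$, the order of a vector being the
least order of its entries. For a finite set $\Gamma$ of arcs let
$$
\fa_\Gamma=\{h\in\fm^2\,|\,\ord h(\gamma)\geq d_\gamma
\mbox{ for all }\gamma\in\Gamma\}.
$$
We first show that $\dim\fm^2/\fa_\Gamma\leq j$.

Consider the case of fields. Fix an arc $\gamma$, omit the subscripts
of $e$ and $d$, and let $A=dG(\gamma)$, a square matrix over
$\C[[\tau]]$. The vector $\xi=\tau^{1-e}d\gamma/d\tau$ is non-zero at
$\tau=0$, and $A\xi\equiv0\bmod\tau^{d-e}$. By the Smith normal form
there is a row $\omega_\gamma$ over $\C[[\tau]]$ with
$\omega_\gamma(0)\neq0$ and $\omega_\gamma A\equiv0\bmod\tau^{d-e}$.
Applying $\delta$ to the congruence $G(\gamma)\equiv0$, we get
$$
(\delta G)(\gamma)+A\,\delta\gamma\equiv0\bmod\tau^d.
$$
Since $\ord\delta\gamma\geq e$, every $\delta G$ belongs to the
submodule
$$
M=\{H\in(\fm^2)^{\oplus k}\,|\,\ord\omega_\gamma H(\gamma)\geq d_\gamma
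\mbox{ for all }\gamma\in\Gamma\}.
$$
By $(*)$ its codimension is at most $j$. Choose $v\in\C^k$ with
$\omega_\gamma(0)v\neq0$ for all $\gamma\in\Gamma$. For $h\in\fm^2$ we
have $hv\in M$ if and only if $h\in\fa_\Gamma$. The required inequality
follows.

Now consider the case of potentials. The derivative of $g(\gamma)$ with
respect to $\tau$ is $G(\gamma)\cdot d\gamma/d\tau$, so
$\ord g(\gamma)\geq d_\gamma+e_\gamma$. The same bound then holds for
$$
(\delta g)(\gamma)=\delta(g(\gamma))-G(\gamma)\cdot\delta\gamma.
$$
By $(*)$, the ideal
$M=\{h\in\fm^3\,|\,\ord h(\gamma)\geq d_\gamma+e_\gamma,\
\gamma\in\Gamma\}$ has codimension at most $j$ in $\fm^3$. Choose a
linear form $L$ with $\ord L(\gamma)=e_\gamma$ for all
$\gamma\in\Gamma$. For $h\in\fm^2$ we have $Lh\in M$ if and only if
$h\in\fa_\Gamma$, and the inequality follows again.

If $I$ were not $\fm$-primary, some arc would have $d_\gamma=\infty$,
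and $\fa_{\{\gamma\}}$ would have infinite codimension. So $I$ is
$\fm$-primary. By the arc criterion of integral dependence \cite{LT},
$\fa$ is the intersection of all the ideals $\fa_\Gamma$. They form a
directed family of subspaces of codimension at most $j$, so $\fa$ is
one of them. Q.E.D.\vspace{0.3cm}

{\bf 2.3. The base locus of the quadratic part.} Let
$Z=\{q=0\}\subset\C^k$ and $t=\dim Z$.

{\bf Proposition 2.2.} (i) {\it We have $t^3\leq6j$.}

(ii) {\it At every point $p\in Z\setminus\{0\}$ the corank $c$ of the
matrix $dq(p)$ satisfies $c(c-1)<2j$.}

{\bf Proof.} (i) Assume $t\geq1$ and let $Z_0$ be a component of $Z$ of
dimension $t$. Some $t$ linear forms are algebraically independent on
$Z_0$. So $Z_0$ imposes at least $\binom{t+1}{2}$ conditions on
quadratic forms and at least $\binom{t+2}{3}$ conditions on cubic
forms.

For fields, choose $\binom{t+1}{2}$ points $p\in Z_0$ imposing
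independent conditions on quadratic forms. At each of them $dq(p)$ has
corank at least $t$. Applying $\delta$ to $q(p)=0$ shows that
$(\delta q)(p)$ lies in the image of $dq(p)$. By $(*)$ we get
$j\geq t\binom{t+1}{2}$.

For potentials, $\varphi$ and $\nabla\varphi$ vanish at every
$p\in Z_0$. Applying $\delta$ to $\varphi(p)=0$ shows that
$\delta\varphi$ vanishes on $Z_0$. Hence $j\geq\binom{t+2}{3}$.

(ii) Fix $p=(1,0,\dots,0)$. The equality $q(p)=0$ imposes $k$
conditions and makes the first column of $dq(p)$ zero. For fields the
other columns form an arbitrary $k\times(k-1)$ matrix, and the bound
$k-c$ for its rank imposes $c(c-1)$ further conditions. For potentials
we have an arbitrary symmetric matrix of size $k-1$, and we get
$c(c-1)/2$ further conditions. Now let $p$ vary in ${\mathbb P}^{k-1}$.
We see that $q$, respectively $\varphi$, lies on an algebraic set of
codimension greater than $c(c-1)/2$, defined over $\Q$. By Lemma 1.1
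this codimension is at most $j$. Q.E.D.
\vspace{0.5cm}

\begin{center}\bf \S3. Multiplicities. II. Proof of Theorem 3
\end{center}

We prove two estimates. The first is used when $k$ is far from
$\kappa$, the second when $k$ is close to $\kappa$.\vspace{0.2cm}

{\bf 3.1. A multiplicative estimate.}

{\bf Proposition 3.1.} {\it We have
$2^k\leq\mu\leq2^k(j+2)^{(6j)^{1/3}}$.}

{\bf Proof.} The ideal $I\subset\fm^2$ is generated by a system of
parameters, so $\mu=e(I)\geq e(\fm^2)=2^k$, where $e$ is the Samuel
multiplicity. After a general linear change of the components of $G$,
the forms $q_1,\dots,q_{k-t}$ make a regular sequence. Then
$\cO'=\cO/(G_1,\dots,G_{k-t})$ is a Cohen--Macaulay ring of dimension
$t$ and multiplicity $2^{k-t}$, and $I\cO'$ is a parameter ideal. By
Proposition 2.1 the ideal $\fm^{j+2}$ is integral over $I$, so
$$
\mu=e(I\cO')\leq e(\fm^{j+2}\cO')=(j+2)^t\,2^{k-t}.
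$$
Now apply Proposition 2.2(i). Q.E.D.\vspace{0.3cm}

{\bf 3.2. An additive estimate.} Set $u=[\sqrt{2j}]+2$.

{\bf Proposition 3.2.} {\it If $k\geq4u$, then
$\mu-2^k\leq(k+uj+1)^{7u}$.}

{\bf Proof.} The ideal $I$ is generated by $k$ polynomials, namely by
high truncations of the components of $G$. We use the multiplier ideals
$\cJ(I^m)$ at the origin, for which see \cite[Ch.~9]{Laz}. The Koszul
complex of these generators is a resolution of $\cO/I$. It contains the
Skoda complex, with terms $\Lambda^i\C^k\otimes\cJ(I^{k-i})$,
$0\leq i\leq k$, which is exact \cite[Sec.~9.6.C]{Laz}. Taking the
Euler characteristic of the quotient complex, we obtain
$$
\mu=\sum_{i=0}^k(-1)^i\binom ki\dim\cO/\cJ(I^{k-i}).
$$
The same formula applies to the ideal $(x_1^2,\dots,x_k^2)$, whose
integral closure is $\fm^2$. Subtracting, we get
\begin{equation}\label{excess}
\mu-2^k=\sum_{i=0}^k(-1)^i\binom ki\Delta_i,\qquad
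\Delta_i=\dim\cJ(\fm^{2(k-i)})/\cJ(I^{k-i}).
\end{equation}

Let $\pi\colon Y\to\C^k$ be the blow-up of the origin, with exceptional
divisor $E$. Near $E$ write $I\cO_Y=I'(-2E)$ and $\fa\cO_Y=\fa'(-2E)$.
The birational transformation rule gives
\begin{equation}\label{rule}
\cJ(I^m)=\pi_*\bigl(\cJ(I'^m)\otimes\cO_Y((k-1-2m)E)\bigr).
\end{equation}
The same formula with $\cO_Y$ in place of $\cJ(I'^m)$ computes
$\cJ(\fm^{2m})$.

The zeros of $I'$ on $E$ are the points $[p]$ with
$p\in Z\setminus\{0\}$. At such a point $dq(p)$ annihilates $p$, and by
Proposition 2.2(ii) it has rank at least $k-u+1$. So $I'$ contains
$k-u+1$ members of a local system of coordinates. It follows that
$\cJ(I'^m)=\cO_Y$ for $m\leq k-u$. Thus
\begin{equation}\label{vanish}
\Delta_i=0\quad\mbox{for }i\geq u.
\end{equation}

Let $i<u$ and put $b=k-2i+1$. Then $b\geq2u$ and
$\cJ(\fm^{2(k-i)})=\fm^b$. Since $\fa'$ is integral over $I'$, we have
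$$
\cJ(I'^{k-i})\supset\cJ(I'^k)\supset\fa'^u\,\cJ(I'^{k-u})=\fa'^u.
$$
By (\ref{rule}) and Proposition 2.1,
\begin{equation}\label{incl}
\cJ(I^{k-i})\supset\fm^{b-2u}\fa^u\supset\fm^{b+uj}.
\end{equation}

The quadratic parts of the elements of $\fa$ form a subspace of
codimension at most $j$ in the space of quadratic forms. Fix a monomial
order, and let $\fn$ be the ideal generated by the leading monomials of
the forms in that subspace. At most $j$ quadratic monomials lie outside
$\fn$. By (\ref{incl}), every monomial in $\fn^u$ of degree at least
$b$ is the leading monomial of the initial form of an element of
$\cJ(I^{k-i})$. Hence $\Delta_i$ is at most the number of monomials of
degree less than $b+uj$ that lie outside $\fn^u$.

Take such a monomial and divide it by quadratic monomials from $\fn$
for as long as possible. There are fewer than $u$ divisions. If the
quotient involves $w$ variables, then all their pairwise products lie
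outside $\fn$. So $\binom w2\leq j$, which gives $w<u$. The original
monomial therefore involves fewer than $3u$ variables, with exponents
at most $k+uj$. We conclude that
$$
\Delta_i\leq\bigl(k(k+uj+1)\bigr)^{3u}.
$$
As $\sum_{i<u}\binom ki\leq k^u$, the proposition follows from
(\ref{excess}) and (\ref{vanish}). Q.E.D.\vspace{0.3cm}

{\bf 3.3. End of the proof.} We know that $k\leq\kappa$ and
$\mu\geq2^k$. Also $j\leq l=O(\kappa^2)$. If
$k\leq\kappa-2\kappa^{3/4}$, then Proposition 3.1 gives
$$
\log_2\mu\leq\kappa-2\kappa^{3/4}+O(\kappa^{2/3}\log\kappa).
$$
Otherwise $j<\rho(\kappa+1)-\rho(k)=O(\kappa^{7/4})$, so that
$u=O(\kappa^{7/8})$. For large $l$ Proposition 3.2 then applies and
gives
$$
\mu-2^k\leq2^{O(\kappa^{7/8}\log\kappa)}.
$$
All the implied constants are absolute. In both cases
$\mu-2^k\leq2^{\kappa-\kappa^{3/4}}$ for large $l$. Theorem 3 is proved.
\vspace{0.5cm}

\begin{center}\bf \S4. Examples. Proof of the lower bounds\end{center}

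The spaces of families are Baire spaces, so a property that holds on a
non-empty open set of families is met in every residual set. We first
show how a single polynomial system produces such an open set, and then
construct the systems.\vspace{0.2cm}

{\bf 4.1. From a polynomial to an open set of families.} For fields,
put $w_1=\dots=w_n=1$ and $d=2$, and let $V$ be the space of affine
vector fields on $\R^n$. For potentials, fix integers $0<w_i<d$, give
$x_i$ the weight $w_i$, and let $V$ be the span of the non-constant
monomials of weight less than $d$. Let $P_0$ be a real field,
respectively potential, that is quasi-homogeneous of weight $d$ and has
an isolated complex equilibrium at the origin. Let $P_1\in V$.

{\bf Lemma 4.1.} {\it Suppose that $P_0+P_1$ has $s$ hyperbolic sinks,
respectively non-degenerate local minima, and that $l\geq\dim V-n$.
Then each family in some non-empty open set of $l$-parameter families
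has an equilibrium at which $s$ stable equilibria are born. If all
$w_i=1$, the index of this equilibrium equals the index of the origin
for $P_0$.}

{\bf Proof.} Extra parameters can be set equal to zero, so let
$l=\dim V-n$. The partial derivatives of $P_0$ lie in $V$. They are
linearly independent, because the equilibrium is isolated. Identify
$\R^l$ with a complement to their span and consider the model family
$P_0+\lambda$.

For any family $\Phi$ of fields, respectively potentials, let
$\Theta(x,\lambda)$ be the component in $V$ of the Taylor series of
$\Phi(x+\cdot,\lambda)$. For the model family $\Theta(0,0)=0$ and
$d\Theta(0,0)$ is invertible. So for every $\Phi$ close to the model
there is a point $(x_0,\lambda_0)$ near the origin at which $\Theta$
vanishes and is a local diffeomorphism. The part $\widetilde P_0$ of
weight $d$ of the Taylor series at that point is close to $P_0$. This
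gives the claim about the index. It also shows that
$\widetilde P_0+P_1$ still has $s$ hyperbolic sinks, respectively
non-degenerate minima.

Write $\tau^wx=(\tau^{w_1}x_1,\dots,\tau^{w_n}x_n)$. For small $\tau>0$
define $(x_\tau,\lambda_\tau)$ near $(x_0,\lambda_0)$ by
$\Theta(x_\tau,\lambda_\tau)=\tau^dP_1(\tau^{-w}x)$. As $\tau\to0$,
this point tends to $(x_0,\lambda_0)$, and by Taylor's formula
$$
\tau^{-d}\,\Phi(x_\tau+\tau^wx,\lambda_\tau)\longrightarrow
\widetilde P_0+P_1
$$
in the $C^2$-norm on compact sets. (For potentials we discard the
constant term.) Hyperbolic sinks and non-degenerate minima persist
under small perturbations and are preserved by these rescalings. Hence
$\Phi(\cdot,\lambda_\tau)$ has $s$ stable equilibria tending to $x_0$.
Q.E.D.\vspace{0.3cm}

{\bf 4.2. Quadratic fields. Proof of Theorem 4(i).} For a small
$\eta>0$ consider the system
\begin{equation}\label{field}
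\begin{array}{l}
\dot x_1=\eta\,(x_k-1)(x_k-3),\\[2pt]
\dot x_i=(x_{i-1}-2^{k-i+2})^2-x_i^2,\qquad i=2,\dots,k.
\end{array}
\end{equation}
The last $k-1$ right-hand sides vanish on the broken line
$x_i=|x_{i-1}-2^{k-i+2}|$, which is parametrized by $x_1$. Let $x_1$ be
one of the $2^k$ odd integers in the interval $(0,2^{k+1})$. By
induction $x_i$ is an odd integer in $(0,2^{k-i+2})$. So
$x_k\in\{1,3\}$, and we obtain $2^k$ equilibria that do not depend on
$\eta$.

For $\eta=0$ the Jacobi matrix at such a point is triangular, with
eigenvalues $0,-2x_2,\dots,-2x_k$. For small $\eta>0$ it therefore has
$k-1$ eigenvalues with negative real parts and one real eigenvalue
close to zero. Let $h(x_1)$ be the restriction of $(x_k-1)(x_k-3)$ to
the broken line. By the Schur complement formula the Jacobian equals
$$
\eta\,h'(x_1)\prod_{i=2}^k(-2x_i).
$$
So the small eigenvalue has the sign of $h'(x_1)=\pm2$. Since
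$h(2^{k+1}-x_1)=h(x_1)$, this sign is negative at exactly half of the
equilibria. Q.E.D.

The quadratic part of (\ref{field}) has no non-trivial complex zeros,
and here $\dim V-n=k^2$. Lemma 4.1 with $k=[\sqrt l]$ gives
$S(l)\geq2^{[\sqrt l]-1}$. This completes the proof of Theorem 1(i).
\vspace{0.3cm}

{\bf 4.3. Potentials. Proof of Theorem 4(ii).} We force the minima onto
a curve of high degree by a sequence of quadratic constraints. The
constraints are chosen so that the square of each one, except the
first, agrees with a cubic polynomial modulo the preceding ones.

Put $k=2m+1$. Define affine functions $a_i,b_i$ and quadratic
polynomials $\psi_r$ in the variables $y,x_1,\dots,x_k$ by $a_0=y$,
$b_0=x_1$, $\psi_1=y^2$ and, for $0\leq i<m$,
$$
\psi_{2i+2}=a_ib_i,\qquad \psi_{2i+3}=b_i^2,
$$
$$
a_{i+1}=b_i-2,\qquad b_{i+1}=x_{2i+3}-4b_i+4.
$$
The polynomial $\psi_r$ depends only on $y,x_1,\dots,x_{r-1}$. So the
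sets
$$
M_r=\{x_1=\psi_1,\dots,x_r=\psi_r\},\qquad
\R^{k+1}=M_0\supset M_1\supset\dots\supset M_k,
$$
are manifolds, and $M_k$ is a curve with the coordinate $y$. By
induction $b_i=a_i^2$ on $M_{2i+1}$. Consequently
\begin{equation}\label{squares}
\psi_{2i+2}^2=b_i^3\ \mbox{ on }M_{2i+1},\qquad
\psi_{2i+3}^2=b_i\,x_{2i+2}^2\ \mbox{ on }M_{2i+2}.
\end{equation}

On $M_k$ we have $a_{i+1}=a_i^2-2$. For $y=2\cos\theta$ this gives
$a_m^3-3a_m=2\cos(3\cdot2^m\theta)$. So $a_m^3-3a_m$, as a polynomial
in $y$, has $s=3\cdot2^m$ simple real roots. The cubic polynomial
$Q_k=b_m(b_m-3)^2$ restricts to its square, and hence has $s$
non-degenerate minima on $M_k$.

Suppose that $Q_r$ is a polynomial of degree at most three with $s$
non-degenerate minima on $M_r$, where $r\geq1$. On $M_{r-1}$ use the
coordinates $v=x_r-\psi_r$ and $z=(y,x_{r+1},\dots,x_k)$. The critical
points of $Q_r+Kv^2$ on $M_{r-1}$ are given by
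$$
\frac{\partial Q_r}{\partial z}=0,\qquad
v=-\frac{1}{2K}\frac{\partial Q_r}{\partial v}.
$$
By the implicit function theorem with the parameter $1/K$, for large
$K$ there is a solution near each of the $s$ minima. The Hessian there
is positive definite for large $K$. If $r\geq2$, then by
(\ref{squares}) the function
$$
Q_r+Kv^2=Q_r+K(x_r^2-2x_r\psi_r+\psi_r^2)
$$
agrees on $M_{r-1}$ with a polynomial $Q_{r-1}$ of degree at most
three, and we can repeat the step. At the last step, $r=1$, we obtain
the polynomial $Q_1+K(x_1-y^2)^2$ on $\R^{k+1}$. It has the required
form and $s$ non-degenerate minima. Q.E.D.

Now give $y$ the weight 3 and each $x_i$ the weight 4, and let $d=12$.
Up to a constant, our polynomial is $P_0+P_1$, where $P_1\in V$ and
$P_0=Ky^4+\varphi(x)$ with a cubic form $\varphi$. A small perturbation
makes $\varphi$ non-singular and keeps the minima. The space $V$ is
spanned by the monomials
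$$
y,\ y^2,\ y^3,\qquad x_i,\ x_iy,\ x_iy^2,\qquad x_ix_{i'},\ x_ix_{i'}y.
$$
Therefore $\dim V-n=(k+1)(k+2)<(2m+3)^2$. For $l\geq9$, take
$m=[(\sqrt l-3)/2]$. Lemma 4.1 gives
$$
S^\nabla(l)\geq3\cdot2^m>2^{\frac12\sqrt l-1}.
$$
This completes the proof of Theorem 1(ii).\vspace{0.3cm}

{\bf 4.4. Equilibria of large index.} Let $k\geq2$ be even. On the
hyperplane $\{x_0+\dots+x_k=0\}\cong\R^k$ consider the form
$\varphi=\frac13\sum x_i^3$. At a complex critical point all the
squares $x_i^2$ are equal. As $k+1$ is odd, the origin is the only such
point.

The index of $\nabla\varphi$ is the sum of the indices of the gradient
of $\varphi-\frac12\sum x_i^2$ at its real critical points. Put
$h_i=2x_i-1$. These points are defined by the conditions that all
$|h_i|$ are equal and $\sum h_i=-(k+1)$. So there is exactly one of
them for each subset $\{i\,|\,h_i>0\}$ of cardinality $r\leq k/2$.

The Hessian is the restriction of the form $\sum h_i\xi_i^2$ to the
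hyperplane $\sum\xi_i=0$. The orthogonal complement of this hyperplane
with respect to that form is spanned by the vector $(1/h_i)$. On this
vector the form takes the value $\sum1/h_i<0$. Hence the Hessian is
non-degenerate, with $k-r$ negative squares. The index of
$\nabla\varphi$ equals
$$
\sum_{r=0}^{k/2}(-1)^r\binom{k+1}{r}=(-1)^{k/2}\binom{k}{k/2}.
$$

Take $k=2[\kappa/2]$ and apply Lemma 4.1 with $P_1=0$, either to the
field $\nabla\varphi$ or to the potential $\varphi$ (with $w_i=1$ and
$d=3$). In both cases $\dim V-n=\rho(k)\leq l$. So $D(l)$, respectively
$D^\nabla(l)$, is at least $\Pi_k$. Together with Sec.~1.3 this proves
Theorem 2. Q.E.D.

\end{document}
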